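# Supersaturation for expanded cliques and the Ruzsa–Szemerédi problem in every uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The clique density theorem gives the minimum density of a clique, in graphs of given edge density, as a piecewise algebraic function. We study the same problem for the expanded clique $F$, a basic stable $r$-graph, at a small positive excess over its Turán density.

We first prove a Lovász–Simonovits theorem in every uniformity. For all $1\le q\le\delta n^r$, every $r$-graph with $\mathrm{ex}(n,F)+q$ edges and fewest copies of $F$ is a complete multipartite $r$-graph with edges added. In particular, Mubayi's conjectured bound is asymptotically exact for all $q=o(n^r)$.

We then show that the clique density theorem has no algebraic analogue. For every $r\ge3$ and every core clique on more than $\max\{r,8\}$ vertices, the minimum density at excess $\varepsilon$ is a cubic polynomial plus a term $\varepsilon^{3+1/(r-2)-o(1)}$. The subpolynomial factor is unbounded, and is controlled from both sides by the Ruzsa–Szemerédi function. The same phenomenon occurs for the $3$-uniform expansion of $K_4$, with exponent $8/3$.

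## 1. Introduction

Turán's theorem determines how many edges force a clique in a graph. The supersaturation problem asks how many copies are forced once this number is exceeded.

For cliques in graphs the answer came in three stages. Rademacher and Erdős treated an excess that is at most linear in the number $n$ of vertices. Lovász and Simonovits [8] allowed an excess of $\delta n^2$, and showed that it is optimal to add edges to a complete multipartite graph. Razborov [17], Nikiforov [14] and Reiher [18] then found the asymptotic minimum at every density. Their function is piecewise algebraic, and each piece is attained by constructions with a fixed number of vertex classes.

We now fix notation for the hypergraph problem. Let $F$ be an $r$-graph on $f$ vertices. We identify a hypergraph with its edge set, and write $N_F(\mathcal H)$ for the number of labelled embeddings, or *copies*, of $F$ in $\mathcal H$. Put

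$$h_F(n,q):=\min\{N_F(\mathcal H): v(\mathcal H)=n,\ |\mathcal H|=\mathrm{ex}(n,F)+q\},$$

and call an $r$-graph attaining this value a *minimizer*. If the extremal $F$-free $r$-graph is unique, $c(n,F)$ denotes the least number of copies created by adding one edge to it. The dense version of the problem concerns

$$g_F(\varepsilon):=\lim_{n\to\infty}n^{-f}\,h_F\Big(n,\Big\lfloor\varepsilon\tbinom nr\Big\rfloor\Big),$$

where the limit exists by a standard sampling argument.

Mubayi [11] carried the first stage over to hypergraphs, with $q\le\delta n^2$ for several classical $3$-graphs. He remarked that nothing was known for $q=\Omega(n^r)$, and that there seemed little hope of such results. He also conjectured that $h_F(n,q)\ge q\,c(n,F)$ for stable non-$r$-partite $F$. Li, Liu, Liu and Wang [7] built stable $r$-graphs for which this fails by any prescribed constant factor, and asked when it holds asymptotically. Their work leaves open how much of the graph theory survives even for the best behaved hypergraphs.

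The natural test case is the following. For $\ell\ge r\ge3$, the *expanded clique* $F=K_{\ell+1}^{+}$ is obtained from the graph $K_{\ell+1}$, its *core*, by enlarging each edge with $r-2$ new vertices. Mubayi [10] found its Turán density. Pikhurko [15] proved that it is stable, with the balanced complete $\ell$-partite $r$-graph as its unique extremal example.

For $r=3$, Mubayi [11] proved $h_F(n,q)\ge(1-o(1))q\,c(n,F)$ when $q=o(n^2)$. Zhang, Liu, Hong, Wang and Hu [21] recently treated expansions of color-critical graphs with $\ell>r$. They showed that adding edges to the extremal example is optimal for $q\le\delta n^{r-1}$, and for $q\le\delta n^{r-1/2}$ under further conditions.

Our main result describes $g_F$ for small positive $\varepsilon$. Let $\mathrm{rs}(N)$ be the largest number of triangles in an $N$-vertex graph in which every edge lies in exactly one triangle. Put

$$\rho(N):=\mathrm{rs}(N)/N^2,\qquad \rho_*(N):=\min_{3\le M\le N}\rho(M).$$

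Ruzsa and Szemerédi [20] proved that $\rho(N)\to0$. Finding the rate is a well-known open problem.

**Theorem 1.1.** *Let $\ell\ge r\ge3$ satisfy $\ell>7-(r-4)^2$, and let $F=K_{\ell+1}^+$. There are a polynomial $P$ of degree at most $3$ and constants $c,C>0$ such that, for all small $\varepsilon>0$ and $N:=\lfloor\varepsilon^{-1/(r-2)}\rfloor$,*

$$\rho(N)^{-c}\ \le\ \frac{g_F(\varepsilon)-P(\varepsilon)}{\varepsilon^{3+1/(r-2)}}\ \le\ \rho_*(N)^{-C}.$$

The hypothesis holds whenever $\ell\ge8$ or $r\ge6$. Since $\rho_*(N)=\rho(N)$ for infinitely many $N$, sharp estimates for $g_F$ would determine $\log(1/\rho(N))$ up to a constant factor along that sequence. For the smallest cliques the phenomenon appears one order earlier.

**Theorem 1.2.** *Let $r=3$ and $\ell\in\{3,4,5\}$, and let $F=K_{\ell+1}^+$. There are a polynomial $P$ of degree at most $2$ and a constant $C$ such that $\varepsilon^{-8/3}(g_F(\varepsilon)-P(\varepsilon))$ tends to infinity as $\varepsilon\to0$, and is at most $\exp(C\sqrt{\log(1/\varepsilon)})$.*

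Call a construction *$m$-class* if the vertices are split into $m$ classes of arbitrary sizes, and each $r$-set is independently an edge with a probability depending only on the classes of its vertices.

**Corollary 1.3.** *In the cases covered by Theorems 1.1 and 1.2, $g_F$ is not semialgebraic on any interval $(0,\varepsilon_0)$. For every $m$, once $\varepsilon$ is small enough, no $m$-class construction attains $g_F(\varepsilon)$.*

Thus the third stage of the graph theory has no algebraic counterpart. The proofs rest on the fact that the second stage does carry over, for all $\ell\ge r\ge3$. Given a vertex partition, call a pair *inner* if it lies in one part. Call a set *crossing* if it contains no inner pair, and *simple* if it contains exactly one.

**Theorem 1.4.** *Let $\ell\ge r\ge3$, $F=K_{\ell+1}^+$ and $\gamma>0$. There is $\delta>0$ such that the following holds for all large $n$ and all $1\le q\le\delta n^r$. Every minimizer has a partition into $\ell$ parts of size $(1/\ell\pm\gamma)n$ such that all crossing $r$-sets are edges and all other edges are simple. Moreover, $h_F(n,q)=(1\pm\gamma)q\,c(n,F)$.*

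We now outline the proof of Theorem 1.1. By Theorem 1.4, the number of copies is a sum of nonnegative terms, each counting a small pattern of added edges. The terms with two added edges force almost all inner pairs into one part. With three added edges, all relevant patterns but one are forests. These can be minimized simultaneously, and they give $P$. The remaining pattern is a loose triangle, whose density is made small by arranging the added edges along a Ruzsa–Szemerédi graph.

The link between loose triangles and Ruzsa–Szemerédi graphs is not new. For $r=3$, Fox, Sah, Sawhney, Stoner and Zhao [4] used it to show that the least density of loose triangles at edge density $\beta$ is $\beta^{4-o(1)}$ but not $O(\beta^4)$. For higher uniformities see Conlon, Lee and Sidorenko [3] and Nie and Spiro [13]. Section 3.1 proves a quantitative variant of these results. What is new is that this degenerate problem governs the supersaturation of a classical stable hypergraph. The vertex and edge exchanges behind Theorem 1.4 follow [8, 16], and a condition on vertex links also appears in [21].

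Section 2 collects notation and known results. Section 3 proves Theorems 1.1 and 1.2, and Section 4 proves Theorem 1.4. Section 5 contains a short discussion and an open problem.

## 2. Preliminaries

Throughout, $\ell\ge r\ge3$ are fixed, $F:=K_{\ell+1}^+$ and $k:=r-2$. Implicit constants depend only on $r$ and $\ell$, unless stated otherwise.

For an $n$-vertex $r$-graph $\mathcal H$, let $w(x,y)$ be the probability that $x$, $y$ and $k$ independent uniform vertices form an edge. Thus $\mathbb Ew=r!|\mathcal H|/n^r$. Embedding the core first gives

$$N_F(\mathcal H)=\big(t(\mathcal H)+O(1/n)\big)n^f,\qquad t(\mathcal H):=\mathbb E\prod_{0\le a<b\le\ell}w(x_a,x_b).\tag{2.1}$$

In a complete $\ell$-partite $r$-graph with equal parts, $w$ vanishes on inner pairs. On all other pairs it equals

$$\omega:=k!\binom{\ell-2}{k}\ell^{-k}.$$

Let $\mathcal T(n)$ be the balanced complete $\ell$-partite $r$-graph on $n$ vertices. The first lemma combines Pikhurko's exact and stability theorems with the hypergraph removal lemma.

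**Lemma 2.1** ([15] and [5, 12, 19]). *For large $n$, $\mathcal T(n)$ is the unique extremal $F$-free $r$-graph. If $|\mathcal H|=|\mathcal T(n)|+o(n^r)$ and $N_F(\mathcal H)=o(n^f)$, then $\mathcal H$ differs from a copy of $\mathcal T(n)$ in $o(n^r)$ edges.*

**Lemma 2.2** ([1, 20]). *We have $\rho(N)\to0$ and $\rho_*(N)\ge\exp(-O(\sqrt{\log N}))$.*

## 3. The minimum density of expanded cliques

This section proves Theorems 1.1 and 1.2, taking Theorem 1.4 for granted. The parameter $\varepsilon$ is small and $n$ is large in terms of $\varepsilon$. We suppress errors that vanish as $n\to\infty$.

### 3.1. Triangles in sparse partite hypergraphs

Let $X,Y,Z_1,\dots,Z_k$ be finite sets with their uniform probability measures, and let $\mathcal B\subseteq X\times Y\times Z_1\times\dots\times Z_k$. The *degree* of a vertex, or of a pair from different factors, is the probability that a random completion lies in $\mathcal B$. Put

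$$\Delta(\mathcal B):=\sum_{j=1}^k\mathbb E\big[\deg(x,y)\deg(x,z_j)\deg(y,z_j)\big].$$

In the next two lemmas $\beta$ is small and $N=\Theta(\beta^{-1/k})$ is an integer. Constants may depend on those implicit in this relation.

**Lemma 3.1.** *If $\mathcal B$ has measure $\beta$, then $\Delta(\mathcal B)\ge\beta^3N^{-1}\rho(N)^{-c}$ for some constant $c>0$.*

*Proof.* Put $\nu:=\beta^{1/k}$ and $K:=\max\{2,\Delta(\mathcal B)/(\beta^3\nu)\}$. Since $\rho(N)\to0$, it suffices to prove $\rho(N)\ge K^{-O(1)}$.

We consider only pairs in $X\times Y$, $X\times Z_j$ and $Y\times Z_j$, and degrees refer to the original $\mathcal B$. Let $a:=1/(4k+2)$, and let $\Gamma$ be the graph of pairs with degree at least $a\beta$. The triangles of $\Gamma$, summed over $j$, have measure at most $K\nu/a^3$. We delete tuples from $\mathcal B$ in three steps.

First delete the tuples containing a pair outside $\Gamma$. This removes measure at most $\beta/2$. Let $\deg'$ denote degrees after this step.

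The link of a pair $xy$ lies in the product of its $k$ projections, so one projection has measure at least $\deg'(x,y)^{1/k}$. Hence

$$K\beta^3\nu\ \ge\ a^2\beta^2\,\mathbb E\big[\deg(x,y)\deg'(x,y)^{1/k}\big]\ \ge\ a^2\beta^2\,\mathbb E\big[\deg(x,y)^{1/k}\deg'(x,y)\big].$$

Put $L_1:=(8K/a^2)^k$, and delete the tuples with $\deg(x,y)>L_1\beta$. By the last display, this removes measure at most $\beta/8$.

Put $L_2:=8KL_1/a^2$ and $L_3:=C_0KL_2$, where $C_0$ is a large constant. Call a pair *heavy* if its degree exceeds $L_2\beta$. Call a pair of $\Gamma$ *crowded* if, in some third factor, the vertices completing it to a triangle of $\Gamma$ have measure more than $L_3\nu$. Crowded pairs have total measure at most $3K/(a^3L_3)$. Delete the tuples containing a pair that is crowded but not heavy. This removes measure at most $\beta/8$.

Let $\deg''$ denote the final degrees. The surviving tuples have measure at least $\beta/4$, and $\deg''(x,y)\le L_1\beta$. Their projections to the sets $X\times Y\times Z_j$ therefore have total measure at least

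$$\mathbb E\big[\deg''(x,y)^{1/k}\big]\ge\nu/(4L_1).$$

The projected triples that contain a heavy pair have measure at most $\Delta(\mathcal B)/(a^2L_2\beta^3)\le\nu/(8L_1)$. So, for some $j$, there is a set $\mathcal R$ of triangles of $\Gamma$ in $X\times Y\times Z_j$ that contain no crowded pair and have measure at least $\nu/(8kL_1)$.

Put $M:=\lfloor1/(6L_3\nu)\rfloor$. Then $3M\le N$, as $C_0$ is large. If $M=0$, then $N\le K^{O(1)}$, and we are done because $\rho(N)=\Omega(1/N)$.

Otherwise sample $M$ independent vertices from each of $X$, $Y$ and $Z_j$, treating repeated samples as distinct. Keep a sampled triple from $\mathcal R$ if none of its pairs lies in another sampled triangle of $\Gamma$. Such a triple is kept with conditional probability at least $1-3ML_3\nu\ge1/2$. In the union of the kept triples, every edge lies in exactly one triangle. Thus

$$\mathrm{rs}(N)\ge M^3\nu/(16kL_1)\ge K^{-O(1)}N^2.\qquad\square$$

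**Lemma 3.2.** *Suppose that all factors have size linear in $n$, and write $\rho_*:=\rho_*(N)$. There is $\mathcal B$ in which every vertex has degree $\beta+o(1)$, every pair has degree $O(1/(\rho_*N))$, and $\Delta(\mathcal B)=O(\beta^3/(\rho_*^4N))$.*

*Proof.* Let $M:=\lfloor a\rho_*N\rfloor$ for a small constant $a$. By Lemma 2.2, $M\ge3$. Take a graph attaining $\mathrm{rs}(M)$. A random tripartition retains at least $2/9$ of its triangles, say $T_0$ of them. Repeatedly delete vertices lying in fewer than $T_0/(2M)$ triangles. This leaves a tripartite system of $T\ge\rho_*M^2/9$ edge-disjoint triangles whose union has no other triangle. Each vertex $v$ lies in $T_v$ of them, where $T/(2M)\le T_v\le M$.

Split $X$ into cells of measure $T_v/T$, indexed by the first vertex class. Split $Y$ in the same way using the second class, and each $Z_j$ using the third. For each triangle, put a random set of tuples of measure $\beta/T$ in the product of its $r$ cells. The probability required is at most $\beta(2M)^r/T=O(a^k\rho_*^{k-1})$, which is below $1$. All vertex degrees are then $\beta+o(1)$.

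A pair meeting $X\cup Y$ uses at most one triangle, so its degree is $O(\beta M^2/T)=O(\beta/\rho_*)$. Pairs between two sets $Z_j$ exist only for $k\ge2$, and have degree $O(\beta M)=O(1/N)$.

Finally, given $x$ and $y$, only one cell of $Z_j$ contributes to $\Delta(\mathcal B)$, and its measure is at most $M/T$. Hence

$$\Delta(\mathcal B)=O\big(\beta\cdot(\beta/\rho_*)^2\cdot M/T\big)=O\big(\beta^3/(\rho_*^4N)\big).\qquad\square$$

### 3.2. Copies with one or two added edges

Let $\mathcal H=\mathcal K\cup\mathcal B$ have $\mathrm{ex}(n,F)+\lfloor\varepsilon\binom nr\rfloor$ edges. Here $\mathcal K$ is complete $\ell$-partite with parts of size $|V_i|=(1+\xi_i)n/\ell$, and $\mathcal B$ consists of simple edges. It is convenient to put

$$\eta:=\frac{\ell^2\varepsilon}{\binom r2\omega},\qquad \Lambda:=\frac{(\ell+1)!}{2\ell^{\ell+1}}\,\omega^{\binom{\ell+1}2}.$$

Write $w=w_{\mathcal K}+\omega u$, so that $u\ge0$ comes from $\mathcal B$. An edge has *type* $(i,J)$ if its inner pair lies in $V_i$ and its other $k$ vertices lie in the parts indexed by $J$.

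Let $d_j(v)$ be the mean of $u(v,\cdot)$ on $V_j$. For $y\in V_i$ put $\phi(y):=d_i(y)$, and let $\phi_J(y)$ be the contribution of type $(i,J)$ to it. Writing $\mathbb E_i$ for the mean over $V_i$, define

$$m_{i,J}:=(1+\xi_i)^2\,\mathbb E_i\phi_J,\qquad m_i:=\sum_Jm_{i,J},\qquad m:=\sum_im_i,$$

$$f_j:=\sum_i\sum_{J\ni j}m_{i,J},\qquad S:=m^2-\sum_im_i^2.$$

Note that $f_j\le m-m_j$. Counting edges gives

$$\eta=m-|\xi|^2+O(|\xi|^3),\tag{3.1}$$

where the error is a fixed polynomial in $\xi$.

Expand the product in (2.1). A *term* is specified by an assignment of the core vertices to parts, together with the set $\Gamma$ of core pairs at which we take the factor $\omega u$. Its *order* is $|\Gamma|$. Every term is nonnegative, and it vanishes unless $\Gamma$ contains all inner pairs.

Between $V_i$ and $V_j$ we have $w_{\mathcal K}/\omega=1-\frac k{\ell-2}(\xi_i+\xi_j)+O(|\xi|^2)$. Hence the terms of order one sum to

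$$\Lambda\sum_im_i\big(1-(r-1)\xi_i+O(|\xi|^2)\big).\tag{3.2}$$

**Lemma 3.3.** *If $\mathcal H$ is a minimizer, then $|\xi|=O(\eta)$ and $m=\eta+O(\eta^2)$.*

*Proof.* Adding random simple edges to $\mathcal T(n)$ shows that $t(\mathcal H)/\Lambda\le\eta+O(\eta^2)$. By Theorem 1.4, $|\xi|$ is small. So (3.1) and (3.2) give

$$\big(\eta+|\xi|^2/2\big)\big(1-O(|\xi|)\big)\le\eta+O(\eta^2).$$

Both claims follow. $\square$

From now on we assume $|\xi|,m=O(\eta)$. For $y\in V_i$, the edges whose inner pair contains $y$ contribute $(1+O(\eta))k\phi(y)$ to $\sum_{j\ne i}d_j(y)$. Let $\psi(y)$ be the contribution of the other edges. Define

$$\xi_i^*:=\frac{r-1}2\Big(m_i-\frac m\ell\Big),\qquad b:=\frac{5r-11}4+\frac{(r-1)^2}{4\ell},$$

$$Q:=|\xi-\xi^*|^2+bm^2+\frac{(r-3)^2+\ell-2}4\,S-\frac{r-1}2\sum_im_if_i.\tag{3.3}$$

**Lemma 3.4.** *The terms of order at most two, divided by $\Lambda$, sum to*

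$$\eta+Q+(2+O(\eta))\sum_i\big(k\,\mathrm{Var}_i\,\phi+\mathbb E_i[\phi\psi]\big)+O(\eta^3).$$

*Proof.* There are three kinds of terms of order two. We evaluate each up to a factor $1+O(\eta)$.

An inner pair together with a crossing pair that meets it contributes

$$2\sum_i\mathbb E_i[\phi(k\phi+\psi)]=2k\sum_im_i^2+2\sum_i\big(k\,\mathrm{Var}_i\,\phi+\mathbb E_i[\phi\psi]\big).$$

Next consider an inner pair and a disjoint crossing pair. Type $(i,J)$ adds $m_{i,J}$ to the mean of $u$ between $V_i$ and each $V_j$ with $j\in J$. It adds $m_{i,J}/2$ to the mean between any two parts indexed by $J$. With $M_0:=k+\frac12\binom k2$, these terms therefore contribute

$$\sum_im_i\Big(M_0m-km_i-\frac{r-1}2f_i\Big).$$

Two inner pairs contribute $\frac{\ell-2}2\sum_{i<j}m_im_j=\frac{\ell-2}4S$.

Now add (3.2) and use (3.1). The quadratic part is

$$|\xi|^2-(r-1)\sum_im_i\xi_i+k\sum_im_i^2+M_0m^2-\frac{r-1}2\sum_im_if_i+\frac{\ell-2}4S.$$

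Completing the square in $\xi$, with $\sum_i\xi_i=0$, turns this into $Q$. $\square$

### 3.3. Copies with three added edges

Order the parts so that $m_1$ is largest, and put $\sigma:=m-m_1$. Let $u_1$ be the part of $u$ coming from edges whose inner pair lies in $V_1$. For independent uniform $y,y'\in V_1$ and $z_j\in V_j$, put

$$\Delta_1:=\sum_{j\ge2}\mathbb E\big[u_1(y,y')\,u_1(y,z_j)\,u_1(y',z_j)\big].$$

Call $\mathcal B$ *tidy* if $\sigma=0$, no vertex lies in edges of two different types, and the degree in $\mathcal B$ is constant on each part.

**Lemma 3.5.** *There is a cubic form $Q_3$ in $\xi$ and $(m_{1,J})_J$ such that*

$$t(\mathcal H)/\Lambda\ \ge\ \eta+Q+Q_3+\tfrac12\Delta_1-O(\eta^4+\eta^2\sigma).$$

*If $\mathcal B$ is tidy, then the terms whose graph $\Gamma$ is a forest with at most three edges sum to $\Lambda(\eta+Q+Q_3+O(\eta^4))$.*

*Proof.* Split every factor $u$ as $u_1+(u-u_1)$, and first consider the terms that use $u-u_1$. Among them we keep only those of order at most two, and we drop the nonnegative variance and $\phi\psi$ contributions. By the computation in Lemma 3.4, they contribute at least the part of $\eta+Q$ that involves the $m_{i,J}$ with $i\ge2$, up to an error $O(\eta^2\sigma)$.

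For the other terms we may assume $u=u_1$. We keep those with two core vertices $y,y'\in V_1$ and one core vertex $z_j$ in each other part. Their coefficients are analytic functions of $\xi$. After division by $\Lambda$, these coefficients are $1+O(\eta)$.

Write $\bar\phi:=\mathbb E_1\phi$, $\bar d_j:=\mathbb E_1d_j=\mathbb E_jd_1$ and $\varsigma^2:=\mathrm{Var}_1\phi$. Let $\bar u_{jj'}$ be the mean of $u$ between $V_j$ and $V_{j'}$. All these means are determined by $\xi$ and $(m_{1,J})_J$. Hence so are the terms with $\Gamma=\{yy'\}$ or $\Gamma=\{yy',z_jz_{j'}\}$.

For $y\in V_1$ we have

$$d_j(y)=\frac{|V_1|}{|V_j|}\sum_{J\ni j}\phi_J(y).$$

So the terms with $\Gamma=\{yy',yz_j\}$ sum to $\mathbb E_1[\phi\sum_J\lambda_J\phi_J]$, where each $\lambda_J=k+O(\eta)$ depends only on $\xi$. This sum exceeds its value for constant $\phi$ by

$$\mathbb E_1\Big[(\phi-\bar\phi)\sum_J\lambda_J\phi_J\Big]\ \ge\ \frac k2\varsigma^2-O(\eta^2\varsigma).\tag{3.4}$$

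At order three, the triangles $\{yy',yz_j,y'z_j\}$ contribute $(1+O(\eta))\Delta_1$. The remaining possibilities for $\Gamma\setminus\{yy'\}$ are listed below, up to exchanging $y$ and $y'$. Distinct indices denote distinct parts, and we suppress factors $1+O(\eta)$.

1. *$\{yz_j,yz_{j'}\}$.* The numbers $d_j(y)$, $j\ge2$, are at most $\phi(y)$ and sum to $k\phi(y)$. Hence the sum over $j<j'$ is at least $\binom k2\mathbb E_1\phi^3\ge\binom k2\bar\phi^3$.

2. *$\{yz_j,y'z_{j'}\}$.* For the same reason, the sum over $j\neq j'$ is at least $k(k-1)\mathbb E[u(y,y')\phi(y)\phi(y')]$. The expectation is at least $\bar\phi^3$. To see this, apply Jensen's inequality under the measure $u/\bar\phi$, together with $\mathbb E_1[\phi\log\phi]\ge\bar\phi\log\bar\phi$.

3. *$\{yz_j,z_jz_{j'}\}$.* The sum over $j'$ is $\frac{k-1}2\mathbb E[\phi(y)u(y,z_j)d_1(z_j)]$. Replace $d_1$ by $d':=\min\{d_1,2\bar d_j\}$, and note that $d_1d'\ge2\bar d_jd_1-\bar d_j^2$. Since $d_j(y)\le\phi(y)$, the expectation is at least
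$$\bar\phi\,\bar d_j^2-2\bar d_j\,\mathbb E_1[(\bar\phi-\phi)_+\phi]=\bar\phi\,\bar d_j^2-O(\eta^2\varsigma).$$

4. *$\{yz_j,z_{j'}z_{j''}\}$.* This term is $\mathbb E_1[\phi d_j]\,\bar u_{j'j''}$. As in the previous case, it is at least $\bar\phi\,\bar d_j\,\bar u_{j'j''}-O(\eta^2\varsigma)$.

5. *$\{z_jz_{j'},z_jz_{j''}\}$.* For $z\in V_j$, the numbers $d_{j'}(z)$ with $j'\ne1,j$ are at most $d_1(z)/2$ and sum to $(k-1)d_1(z)/2$. So the sum over $j'<j''$ is at least $\frac14\binom{k-1}2\bar\phi\,\bar d_j^2$.

6. *Two disjoint pairs among the $z_j$.* This term is determined by the means.

The errors $O(\eta^2\varsigma)$, together with the gain $k\varsigma^2/2$ in (3.4), total at least $-O(\eta^4)$. What remains is an analytic function of $\xi$ and $(m_{1,J})_J$. Its Taylor expansion, combined with (3.1), defines $Q_3$.

If $\mathcal B$ is tidy, then $\varsigma=0$ and every estimate above is an equality up to a factor $1+O(\eta)$. Moreover, any omitted term has three core vertices in $V_1$, so its graph is not a forest. $\square$

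### 3.4. Proof of the density theorems

*Proof of Theorem 1.1.* Put $\xi^\circ_i:=\frac{r-1}2(\mathbf 1_{i=1}-1/\ell)$. For a probability vector $\theta=(\theta_J)$, put

$$c_3(\theta):=2b|\xi^\circ|^2+Q_3(\xi^\circ,\theta).$$

Let $c_3$ be the minimum of this continuous function, and define

$$P:=\Lambda(\eta+b\eta^2+c_3\eta^3).$$

For the lower bound, let $\mathcal H$ be a minimizer. By Theorem 1.4 and Lemma 3.3, the preceding estimates apply to it. We have $\sum_im_if_i\le S$ and $S\ge2m_1\sigma=\Omega(\eta\sigma)$. With $\tau:=|\xi-\xi^*|$, equation (3.3) gives

$$Q\ \ge\ \tau^2+bm^2+\frac{(r-4)^2+\ell-7}4S\ \ge\ \tau^2+bm^2+\Omega(\eta\sigma).$$

The last step is where the hypothesis on $\ell$ is used.

Put $\theta_J:=m_{1,J}/m_1$. Then $\xi=\eta\xi^\circ+O(\tau+\sigma+\eta^2)$ and $m_{1,J}=\eta\theta_J+O(\sigma+\eta^2)$. By (3.1),

$$bm^2+Q_3=b\eta^2+c_3(\theta)\eta^3+O\big(\eta^2(\tau+\sigma)+\eta^4\big).\tag{3.5}$$

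The gains $\tau^2$ and $\Omega(\eta\sigma)$ absorb the errors involving $\tau$ and $\sigma$, at a cost of $O(\eta^4)$. Lemma 3.5 now yields

$$t(\mathcal H)\ge P+\tfrac12\Lambda\Delta_1-O(\eta^4).$$

Some type $(1,J)$ has $m_{1,J}=\Theta(\eta)$. Its edges form a subset of $V_1\times V_1\times\prod_{j\in J}V_j$ of measure $\Theta(\eta)$. Lemma 3.1 gives $\Delta_1=\Omega(\eta^3N^{-1}\rho(N)^{-c})$. Since $\eta=O(1/N)$ and $\rho(N)\to0$, the lower bound follows after decreasing $c$.

For the upper bound, fix $\theta$ attaining $c_3$. Take $\xi=\eta\xi^\circ$ and $m_{1,J}=m\theta_J$, where $m$ is determined by (3.1).

Split $V_1$ into blocks of relative size $\theta_J$, and halve each block. Split each $V_j$ that is used into blocks indexed by the sets $J\ni j$, with sizes proportional to $\theta_J$. For each $J$ with $\theta_J>0$, apply Lemma 3.2 to the two halves and the $k$ other blocks indexed by $J$, choosing $\beta=\Theta(\eta)$ to obtain the required $m_{1,J}$.

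The resulting $\mathcal B$ is tidy. By Lemma 3.5 and (3.5), the forests with at most three edges contribute $P+O(\eta^4)$. The inner pairs form a bipartite graph, so no nonzero term has three core vertices in $V_1$. The triangles therefore contribute $O(\Delta_1)=O(\eta^3/(\rho_*^4N))$.

A graph with at least four edges contains a forest with three edges and one further edge. Every $d_j(v)$ is $O(\eta)$, and $u=O(1/(\rho_*N))$ everywhere. So each term of order at least four is $O(\eta^3/(\rho_*N))$. Since $\rho_*\to0$, the upper bound follows. $\square$

*Proof of Theorem 1.2.* Here $k=1$, and we write $m_{ij}$ for $m_{i,\{j\}}$. Let $\lambda$ be the maximum of

$$\sum_jm_jf_j-\frac{\ell-2}4S$$

over nonnegative $(m_{ij})$ with sum $1$. Taking $m_{12}=m_{21}=1/2$ shows that $\lambda\ge(6-\ell)/8>0$. By (3.3), $Q\ge(b-\lambda)m^2$. Put

$$P:=\Lambda\big(\eta+(b-\lambda)\eta^2\big).$$

For the upper bound, fix a maximizing vector $(\theta_{ij})$. Take $m_{ij}=m\theta_{ij}$ and $\xi=\xi^*+O(\eta^2)$, and put $\zeta:=\eta^{2/3}$. For each type $(i,j)$ with $\theta_{ij}>0$, reserve a set of relative size $\zeta$ in $V_j$, these sets being disjoint.

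Split the unreserved vertices of each $V_i$ with $m_i>0$ into blocks proportional to the $\theta_{ij}$, and halve each block. For each type, apply Lemma 3.2 to its two halves and its reserved set, with $\beta=\Theta(\eta/\zeta)$. Then $\phi\psi=0$ and $\mathrm{Var}_i\,\phi=O(\eta^2\zeta)$. By Lemma 3.4, the terms of order at most two sum to $P+O(\eta^{8/3})$.

Suppose that a reserved vertex has two neighbours in the graph $\Gamma$ of a nonzero contribution. These lie in the same part, so $\Gamma$ contains a triangle. Such contributions total

$$O\big(\zeta^2\beta^4\rho_*(N)^{-4}\big)=O\big(\eta^{8/3}\rho_*(N)^{-4}\big),\qquad N=\Theta(\eta^{-1/3}).$$

In every other nonzero contribution, $\Gamma$ is a matching of inner pairs together with pendant reserved vertices. Each edge then gives a factor $O(\eta)$, so those of order at least three total $O(\eta^3)$. Lemma 2.2 gives the upper bound.

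For the lower bound, let $\mathcal H$ be a minimizer. Choose $K\ge1$ least with $t(\mathcal H)\le P+K\eta^{8/3}$. By the upper bound, $K=\eta^{-o(1)}$. Lemma 3.4 shows that $\sum_jm_jf_j\ge\lambda\eta^2/2$. It also shows that each of the following is $O(K\eta^{8/3})$: every $\mathrm{Var}_j\,\phi$, every $\mathbb E_j[\phi\psi]$, and the sum of the terms of order three.

Choose $i,j$ with $m_{ij}=\Omega(\eta)$ and $m_j=\Omega(\eta)$. By Chebyshev's inequality, the vertices of $V_j$ with $\phi<\frac12\mathbb E_j\phi$ lie in a set $Z$ of relative size $\zeta=\Theta(K\eta^{2/3})$. By the bound on $\mathbb E_j[\phi\psi]$, the edges of type $(i,j)$ whose third vertex is outside $Z$ contribute only $O(K\eta^{5/3})=o(\eta)$ to $m_{ij}$.

The other edges of this type form a subset of $V_i\times V_i\times Z$ of measure $\beta=\Theta(\eta/\zeta)$. By Lemma 3.1 with $N=\lfloor1/\beta\rfloor$, the triangle terms are

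$$\Omega\big(\zeta^2\beta^4\rho(N)^{-c}\big)=\Omega\big(K^{-2}\eta^{8/3}\rho(N)^{-c}\big).$$

Thus $K^3=\Omega(\rho(N)^{-c})$. As $N=\Omega(\eta^{-1/3})$, this tends to infinity. $\square$

*Proof of Corollary 1.3.* By the theorems and Lemma 2.2, $g_F-P=\varepsilon^{\alpha}K(\varepsilon)$ for some $\alpha$, where $K\to\infty$ and $K=\varepsilon^{-o(1)}$. A positive semialgebraic function on $(0,\varepsilon_0)$ is asymptotic to $c\varepsilon^{a}$ for some $c>0$ and rational $a$; see [2]. So $g_F-P$ is not semialgebraic.

The least density $g_m(\varepsilon)$ given by $m$-class constructions is semialgebraic, by the Tarski–Seidenberg theorem. Since $g_m\ge g_F$, the exponent of $g_m-P$ is less than $\alpha$. Hence $g_m>g_F$ for all small $\varepsilon$. $\square$

## 4. The structure of minimizers

This section proves Theorem 1.4. It suffices to consider a sequence of minimizers with $n\to\infty$ and $1\le q=o(n^r)$.

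Call a sequence of $r$-graphs *near-extremal* if its members differ in $o(n^r)$ edges from complete $\ell$-partite $r$-graphs with parts $V_1,\dots,V_\ell$ of size $n/\ell+o(n)$. All $o(\cdot)$ estimates below are uniform over vertices and $r$-sets.

### 4.1. An inequality for links

The first lemma will show that it never pays to join one vertex substantially to all $\ell$ parts. Put $p:=r-1$ and $A:=\binom{\ell-2}{p-1}$.

**Lemma 4.1.** *Let $x_J\in[0,1]$ for $J\in\binom{[\ell]}p$, and put*

$$a_i:=\frac1A\sum_{J\ni i}x_J,\qquad \vartheta:=\frac1A\Big(\sum_Jx_J-\binom{\ell-1}p\Big).$$

*If $\vartheta>0$, then $\prod_ia_i>\vartheta$.*

*Proof.* Counting the sets that avoid one or two given indices, and double counting, gives

$$a_i\ge\vartheta,\qquad a_i+a_j\ge1+\vartheta\quad(i\neq j),\qquad\sum_ia_i=\ell-1+p\vartheta.$$

These relations settle the case $\vartheta\ge1$, so assume $\vartheta<1$.

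The Gram matrix of the vectors $(\mathbf 1_{i\in J})_J$, $i\in[\ell]$, is $A$ times the identity plus a constant matrix. Writing bars for means, we obtain

$$\sum_i(a_i-\bar a)^2\le\frac1A\binom\ell p\bar x(1-\bar x)=\frac{\ell-1+p\vartheta}\ell\Big(1-\frac{\ell-p}{\ell-1}\vartheta\Big).$$

Adding $\ell(\bar a-1)^2=(p\vartheta-1)^2/\ell$ gives

$$\sum_i(a_i-1)^2\le1-\vartheta+\frac{p(p-1)}{\ell-1}\vartheta^2\le1-\vartheta+(p-1)\vartheta^2.$$

Let $\varphi(a):=\log a-(a-1)+\frac45(a-1)^2$. This function increases on $(0,5/8]$, decreases on $[5/8,1]$ and increases afterwards. Also $\varphi(1/2)>0=\varphi(1)$, so $\varphi\ge0$ on $[1/2,\infty)$. At most one $a_i$ is below $1/2$, and it is at least $\vartheta$. Hence $\sum_i\varphi(a_i)\ge\min\{0,\varphi(\vartheta)\}$.

Since $p\ge2$ and $\vartheta<1$, it follows that

$$\sum_i\log a_i\ \ge\ \min\{0,\varphi(\vartheta)\}+\chi(\vartheta),\qquad\chi(\vartheta):=\frac{14\vartheta-9-4\vartheta^2}5.$$

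Now $\varphi(\vartheta)+\chi(\vartheta)=\log\vartheta+\vartheta/5$. The function $\chi(\vartheta)-\log\vartheta$ has derivative $(2\vartheta-1)(5-4\vartheta)/(5\vartheta)$, so its minimum on $(0,1]$ is $\log2-3/5>0$. In both cases $\sum_i\log a_i>\log\vartheta$. $\square$

### 4.2. Copies through an edge or a vertex

Let $\mathcal H$ be near-extremal. Write $N(e)$ for the number of copies in $\mathcal H\cup\{e\}$ that use the $r$-set $e$ as an edge. Write $N(v)$ for the number of copies in $\mathcal H$ containing the vertex $v$. Put

$$\mu:=(\ell+1)!\,k!\,\ell^{1-\ell}\omega^{\binom{\ell+1}2-1}n^{f-r},\qquad d_0:=\binom{\ell-1}p(n/\ell)^p.$$

For all but $o(n^2)$ pairs, $w$ is $o(1)$ on inner pairs and $\omega+o(1)$ on other pairs. Choosing the two core vertices inside $e$ first gives

$$\frac{N(e)}\mu=\sum_{\{x,y\}\subseteq e}\kappa(x,y)+o(1),\qquad\kappa(x,y):=\sum_i\prod_{j\ne i}\mathbb E_{z\in V_j}\frac{w(x,z)w(y,z)}{\omega^2}.\tag{4.1}$$

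For all but $o(n^2)$ pairs, $\kappa$ is $1+o(1)$ on inner pairs and $o(1)$ on other pairs. There are $\Theta(n^r)$ simple sets, and only $o(n^r)$ of them are edges. Therefore

$$\text{some non-edge }e\text{ has }N(e)=(1+o(1))\mu.\tag{4.2}$$

Applying (4.1) to $\mathcal T(n)$ also gives $c(n,F)=(1+o(1))\mu$.

Fix a vertex $v$, and let $\alpha_i(v):=\mathbb E_{z\in V_i}w(v,z)/\omega$. Let $I(v)$ be the total number of inner pairs in the members of the link of $v$. Separating the copies in which $v$ is a core vertex from the others gives

$$N(v)=\mu\Big(A(n/\ell)^p\prod_i\alpha_i(v)+I(v)+o(n^p)\Big).\tag{4.3}$$

Say that $v$ *belongs to* $i$ if $\alpha_i(v)=o(1)$ and its link contains all but $o(n^p)$ of the crossing $p$-sets that avoid $V_i$.

**Lemma 4.2.** *Suppose that every vertex $v$ satisfies*

$$N(v)\le\mu\big(d_{\mathcal H}(v)-d_0\big)+o(n^{f-1}).\tag{4.4}$$

*Then, after moving $o(n)$ vertices between parts, every crossing $r$-set $e$ has $N(e)=o(\mu)$, and every $r$-set $e$ with $j$ inner pairs has $N(e)\ge(j-o(1))\mu$.*

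*Proof.* Fix $v$. Let $x_J$ be the density of its link among the crossing $p$-sets meeting the parts indexed by $J$. Define $a_i$ and $\vartheta$ as in Lemma 4.1. Then $\alpha_i(v)\ge a_i-o(1)$.

Every non-crossing member of the link contributes at least $1$ to $I(v)$. So (4.3) and (4.4) give $\prod_i\alpha_i(v)\le\vartheta+o(1)$. Pass to any subsequence along which all these quantities converge. By Lemma 4.1, the limit of $\vartheta$ is $0$. Hence some $\alpha_i(v)$ tends to $0$, and then $x_J\to1$ for every $J\not\ni i$. Thus every vertex belongs to some index, uniformly.

All but $o(n)$ vertices belong to the index of their own part. Move the others accordingly.

If $x,y\in V_i$, then $w(x,z)$ and $w(y,z)$ are at least $\omega-o(1)$ for all but $o(n)$ vertices $z\notin V_i$. So $\kappa(x,y)\ge1-o(1)$. If $x$ and $y$ lie in different parts, every product in (4.1) has a factor indexed by one of these two parts. So $\kappa(x,y)=o(1)$. The lemma follows from (4.1). $\square$

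**Lemma 4.3.** *If $\mathcal H$ is near-extremal and $|\mathcal H|>|\mathcal T(n)|$, then some edge $e$ has $N(e)=\Omega(\mu)$.*

*Proof.* Otherwise, along a subsequence, every edge has $N(e)=o(\mu)$. Let $\gamma_n\to0$ slowly. While the current $r$-graph has $n'$ vertices and a vertex of degree less than $|\mathcal T(n')|-|\mathcal T(n'-1)|-\gamma_nn^p$, delete that vertex.

Each deletion raises the excess over $|\mathcal T(n')|$ by at least $\gamma_nn^p$. This excess is always $o(n^r)$, because $\mathcal H$ is $\ell$-partite apart from $o(n^r)$ edges. So only $o(n)$ vertices are deleted.

What remains is near-extremal, has positive excess, and has minimum degree at least $d_0-o(n^p)$. Also $N(v)\le\sum_{e\ni v}N(e)=o(n^{f-1})$ for every $v$, so Lemma 4.2 applies. Since the excess is positive, some edge is not crossing. This edge has $N(e)\ge(1-o(1))\mu$, a contradiction. $\square$

### 4.3. Proof of the structure theorem

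*Proof of Theorem 1.4.* Add $q$ edges to $\mathcal T(n)$ one at a time, using (4.2). This shows that

$$h_F(n,q)\le(1+o(1))q\mu=o(n^f).$$

By Lemma 2.1, a minimizer $\mathcal H$ is near-extremal.

We verify (4.4) for a vertex $v$. Replace its link by all crossing $p$-sets that avoid $V_1\cup\{v\}$, and call the result $\mathcal H'$. By (4.3),

$$|\mathcal H'|=|\mathcal H|-d_{\mathcal H}(v)+d_0+o(n^p),\qquad N_F(\mathcal H')=N_F(\mathcal H)-N(v)+o(n^{f-1}).$$

If $|\mathcal H'|\le|\mathcal H|$, restore the number of edges by adding non-edges one at a time, using (4.2). The minimality of $\mathcal H$ then gives (4.4).

If $|\mathcal H'|>|\mathcal H|$, delete the surplus edges one at a time, using Lemma 4.3. Minimality gives

$$N(v)+\Omega(\mu)\big(|\mathcal H'|-|\mathcal H|\big)\le o(n^{f-1}).$$

So $N(v)=o(n^{f-1})$ and $d_{\mathcal H}(v)=d_0+o(n^p)$, and again (4.4) holds.

Take the partition given by Lemma 4.2. Since $q\ge1$, some edge is not crossing, and it lies in at least $(1-o(1))\mu$ copies. If a crossing set were missing, exchanging the two would reduce $N_F$. Hence all crossing sets are edges.

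An edge with at least two inner pairs lies in at least $(2-o(1))\mu$ copies. Exchanging it for the non-edge in (4.2) would also reduce $N_F$. Hence all other edges are simple.

There are at least $q$ simple edges. By (4.1), applied to the complete $\ell$-partite $r$-graph, each lies in $(1-o(1))\mu$ copies whose other edges are crossing. Therefore $h_F(n,q)=(1+o(1))q\mu=(1+o(1))q\,c(n,F)$. $\square$

## 5. Concluding remarks

The examples in [7] show that stability alone does not determine the leading term of the supersaturation function. For expanded cliques the leading term is the expected one for all $q=o(n^r)$, and the minimizers have the expected shape. Even so, the exact function depends on the Ruzsa–Szemerédi problem.

Our results concern small $\varepsilon$, and we do not determine $g_F$ on its whole range. Theorems 1.1 and 1.2 also omit seven pairs $(r,\ell)$: these are $(3,6)$, $(5,5)$, $(5,6)$, and $(4,\ell)$ with $4\le\ell\le7$.

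For graphs, the inequalities of Moon and Moser [9] show that every balanced complete multipartite graph asymptotically minimizes the number of cliques at its own density; see also [6, 18]. This too fails for hypergraphs.

**Proposition 5.1.** *Let $\ell\ge r\ge4$. For all large $j$, the balanced complete $j$-partite $r$-graph does not asymptotically minimize the number of copies of $K_{\ell+1}^+$ at its edge density.*

*Proof.* Put $\bar w:=1-w$ and $D(x):=\mathbb E_y\bar w(x,y)$, and suppose that $D=O(1/j)$ everywhere. Expanding (2.1) in $\bar w$ shows that $t$ equals a function of the edge density plus $\binom{\ell+1}3\Psi+O(j^{-3})$, where

$$\Psi:=3\,\mathrm{Var}\,D-\mathbb E[\bar w(x,y)\bar w(y,z)\bar w(z,x)].$$

The complete $j$-partite $r$-graph has $j^2\Psi=-1+O(1/j)$.

Now fix a set $Z$ of small constant relative size $\zeta$, and split the other vertices into blocks of relative size $y/j$. The non-edges are the sets with two vertices in one block, together with random subsets of $Z$ that add $x/j$ to $D$ on $Z$. The two edge densities agree for suitable parameters satisfying

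$$\binom r2(1-\zeta)y+\zeta x=\binom r2+O(1/j).$$

With errors $O(1/j)$ depending on $\zeta$, we then have

$$j^2\Psi=3\zeta(1-\zeta)\big((r-1)y-x\big)^2-(1-\zeta)y^2+O(1/j).$$

The main term on the right equals

$$-1+\zeta\Big(3(r-1-x)^2-1+\frac{4x}{r(r-1)}\Big)+O(\zeta^2).$$

For $r\ge4$, the coefficient of $\zeta$ is negative when $x$ is slightly less than $r-1$. Choosing $\zeta$ small and then $j$ large proves the proposition. $\square$

This construction gives no gain when $r=3$.

**Problem 5.2.** Let $r=3$ and fix $\ell$. For all large $j$, does the balanced complete $j$-partite $3$-graph asymptotically minimize the number of copies of $K_{\ell+1}^+$ at its edge density?

## References

[1] F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, *Proc. Nat. Acad. Sci. USA* 32 (1946), 331–332.

[2] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

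[3] D. Conlon, J. Lee and A. Sidorenko, Extremal numbers and Sidorenko's conjecture, arXiv:2307.04588.

[4] J. Fox, A. Sah, M. Sawhney, D. Stoner and Y. Zhao, Triforce and corners, *Math. Proc. Cambridge Philos. Soc.* 169 (2020), 209–223.

[5] W. T. Gowers, Hypergraph regularity and the multidimensional Szemerédi theorem, *Ann. of Math.* 166 (2007), 897–946.

[6] A. W. Goodman, On sets of acquaintances and strangers at any party, *Amer. Math. Monthly* 66 (1959), 778–783.

[7] H. Li, H. Liu, X. Liu and J. Wang, Strong counterexamples to Mubayi's supersaturation conjecture in every uniformity, arXiv:2606.26735.

[8] L. Lovász and M. Simonovits, On the number of complete subgraphs of a graph II, in *Studies in Pure Mathematics*, Birkhäuser, 1983, 459–495.

[9] J. W. Moon and L. Moser, On a problem of Turán, *Magyar Tud. Akad. Mat. Kutató Int. Közl.* 7 (1962), 283–286.

[10] D. Mubayi, A hypergraph extension of Turán's theorem, *J. Combin. Theory Ser. B* 96 (2006), 122–134.

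[11] D. Mubayi, Counting substructures II: hypergraphs, *Combinatorica* 33 (2013), 591–612; see also arXiv:0905.1963.

[12] B. Nagle, V. Rödl and M. Schacht, The counting lemma for regular $k$-uniform hypergraphs, *Random Structures Algorithms* 28 (2006), 113–179.

[13] J. Nie and S. Spiro, Sidorenko hypergraphs and random Turán numbers, arXiv:2309.12873.

[14] V. Nikiforov, The number of cliques in graphs of given order and size, *Trans. Amer. Math. Soc.* 363 (2011), 1599–1618.

[15] O. Pikhurko, Exact computation of the hypergraph Turán function for expanded complete 2-graphs, *J. Combin. Theory Ser. B* 103 (2013), 220–225.

[16] O. Pikhurko and Z. B. Yilma, Supersaturation problem for color-critical graphs, *J. Combin. Theory Ser. B* 123 (2017), 148–185.

[17] A. A. Razborov, On the minimal density of triangles in graphs, *Combin. Probab. Comput.* 17 (2008), 603–618.

[18] C. Reiher, The clique density theorem, *Ann. of Math.* 184 (2016), 683–707.

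[19] V. Rödl and J. Skokan, Applications of the regularity lemma for uniform hypergraphs, *Random Structures Algorithms* 28 (2006), 180–194.

[20] I. Z. Ruzsa and E. Szemerédi, Triple systems with no six points carrying three triangles, in *Combinatorics (Keszthely, 1976)*, North-Holland, 1978, 939–945.

[21] L. Zhang, Q. Liu, Y. Hong, X. Wang and J. Hu, Supersaturation thresholds for expanded color-critical graphs, arXiv:2610.15348.
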